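\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Image}{\operatorname{Im}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\matr}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{ithm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defin}[thm]{Definition}

\title[Classification of GC vector spaces]{A two-step proof of the classification of generalized complex vector spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben-Bassat and Boyarchenko, and Gualtieri, showed that a generalized complex structure on a real vector space is always a $B$-field transform of the direct sum of a complex structure and a symplectic structure. We prove this by a few lines of matrix algebra. A structure is such a direct sum exactly when two products of its blocks vanish, and we write down two $B$-fields that remove these products one after the other. The argument uses no spinors, complexification, isotropic subspaces or induction.

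We also give short proofs of the four theorems of Ben-Bassat and Boyarchenko on split subspaces and the graph condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

\subsection{Motivation}
Generalized complex structures, introduced by Hitchin \cite{Hit}, include complex and symplectic structures as special cases. On a vector space, these two examples account for all the others, once direct sums and $B$-field transforms are allowed. This is the classification theorem of Ben-Bassat and Boyarchenko \cite[Theorem 3.8]{BB}, which also appears in Gualtieri's thesis \cite[Theorem 4.13]{Gua}. The purpose of this note is to give it a simpler proof.

The proofs in \cite{BB} and \cite{Gua} rest on the normal form of a pure spinor and on the Mukai pairing. Abouzaid and Boyarchenko \cite[\S2]{AB} removed the spinors. They describe the $+i$-eigenspace of the structure by a complex subspace with a $2$-form on it, and deduce the theorem from results on generalized complex subspaces.

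The shortest earlier proof known to us is Pantilie's \cite[\S1]{Pan}, which works with the real operator $\cJ$ on $V\oplus V^*$. He first treats the extreme cases $\cJ V^*=V^*$ and $V^*\cap\cJ V^*=0$, the former by constructing an invariant isotropic complement of $V^*$ inductively. In general he takes a complement $U$ of $V^*\cap\cJ V^*$ in $V^*$, shows that $U+\cJ U$ is nondegenerate, and observes that $V^*\cap\cJ V^*$ is maximal isotropic in its orthogonal complement. A $B$-field transform then turns this orthogonal splitting into a product of the two extreme cases.

All these proofs decompose a space first and then build a $B$-field adapted to the decomposition. We reverse the order. The $B$-field is given by a formula, and the decomposition is read off at the end as the kernel and image of one operator on $V$.

\subsection{Main results}\label{ss:results}
The terminology is recalled in \S\ref{s:linalg}.

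\begin{ithm}\label{it:class}
Let $\cJ$ be a generalized complex structure on a finite-dimensional real vector space $V$. Then there is a decomposition $V=S\oplus C$ such that $\cJ$ is a $B$-field transform of the direct sum of a symplectic structure on $S$ and a complex structure on $C$.
\end{ithm}

To describe the proof, write
\[
\cJ=\matr{A}{\pi}{\sigma}{-A^*}.
\]
We show that $\cJ$ is itself a direct sum of the required kind if and only if
\[
A\pi=0\qquad\text{and}\qquad\sigma A=0 .
\]
The first equation is achieved by transforming by the skew-symmetric part of $\gamma A$, where $\gamma$ is any linear map with $\pi\gamma\pi=\pi$. That equation forces $A^3=-A$. Because of this, a further transform by $\frac12\sigma A$ achieves the second equation and preserves the first. The summands are then $\Ker A$ and $\Image A$.

The two $B$-fields have a precedent. Up to sign, $\pi^{-1}A$ and $\frac12\sigma A$ are used in the proof of \cite[Proposition 2.9]{BB}, for the special cases where $\pi$ is invertible and where $\pi=0$, respectively. The observation that we believe to be new is that, with $\gamma$ in place of $\pi^{-1}$, they can be applied in succession to an arbitrary structure, with no preliminary splitting. Operators satisfying $A^3=-A$ are used to describe the direct sums by Ornea and Pantilie \cite[\S4]{OP}, who quote the classification from \cite{Gua}.

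The introduction of \cite{BB} also states four theorems about subspaces. For completeness we prove them in the same notation (Theorem \ref{t:sub}). They are independent of Theorem \ref{it:class}, and the gain in simplicity there is modest: our arguments combine the computations of \cite{BB} with a description of the induced structure due to Barton and Sti\'enon \cite{BS} (see also Vaisman \cite{Vai}).

\subsection{Structure of the paper}
The definitions are in \S\ref{s:linalg}. In \S\ref{s:class} we state Theorem \ref{it:class} in an explicit form, and in \S\ref{s:split} we state the results on subspaces. Examples follow in \S\ref{s:examples}, and the proofs are collected in \S\ref{s:proofs}. No proof relies on a quoted result. A reader interested only in Theorem \ref{it:class} needs formulas \eqref{e:rel} and \eqref{e:B}, and \S\ref{ss:proofsclass}.

\subsection{Notation and conventions}
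Vector spaces are real and finite-dimensional, and are not assumed to have even dimension. We identify $V^{**}$ with $V$ and write $T^*$ for the transpose of a linear map $T$. A $2$-form is regarded as a map $B:V\to V^*$ with $B^*=-B$, and a bivector as a map $\beta:V^*\to V$ with $\beta^*=-\beta$. We call such maps \emph{skew}. The annihilator of $W\subseteq V$ in $V^*$ is $\Ann(W)$. The space $V\oplus V^*$ carries the pairing
\[
\langle v+f,\,w+g\rangle=-\tfrac12\bigl(f(w)+g(v)\bigr).
\]
We abbreviate ``generalized complex'' to GC. Numbered references to \cite{BB} are to the preprint of September 2003.

\section{Generalized complex linear algebra}\label{s:linalg}

\subsection{Summary}
We write the definitions in block form. This material is standard; see \cite{BB}, \cite{Cra}, \cite{Gua}.

\subsection{Definitions}
\begin{defin}
A \emph{GC structure} on $V$ is an orthogonal endomorphism $\cJ$ of $V\oplus V^*$ with $\cJ^2=-1$.
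\end{defin}

When $\cJ^2=-1$, being orthogonal is the same as being skew-adjoint for the pairing. This means that
\[
\cJ=\matr{A}{\pi}{\sigma}{-A^*}
\]
with $A:V\to V$ linear and with $\pi:V^*\to V$ and $\sigma:V\to V^*$ skew. We write $\cJ=(A,\pi,\sigma)$ for short. Multiplying out, the equation $\cJ^2=-1$ becomes
\begin{equation}\label{e:rel}
A^2+\pi\sigma=-1,\qquad A\pi=\pi A^*,\qquad \sigma A=A^*\sigma .
\end{equation}
The last two equations say that $A\pi$ and $\sigma A$ are skew.

A complex structure $I$ on $V$ gives the GC structure $(I,0,0)$. A symplectic form $\omega$ gives the GC structure $(0,-\omega^{-1},\omega)$. The \emph{direct sum} of GC structures on $S$ and $C$ is formed blockwise, using $(S\oplus C)^*=S^*\oplus C^*$.

\subsection{$B$- and $\beta$-field transforms}
For a $2$-form $B$ and a bivector $\beta$, the maps
\[
e^B=\matr{1}{0}{B}{1},\qquad e^\beta=\matr{1}{\beta}{0}{1}
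\]
are orthogonal, so they act on GC structures by conjugation. The results are called the \emph{$B$-field transform} and the \emph{$\beta$-field transform}. Matrix multiplication gives
\begin{align}
e^B\cJ e^{-B}&=\bigl(A-\pi B,\ \ \pi,\ \ \sigma+BA+A^*B-B\pi B\bigr),\label{e:B}\\
e^\beta\cJ e^{-\beta}&=\bigl(A+\beta\sigma,\ \ \pi-A\beta-\beta A^*-\beta\sigma\beta,\ \ \sigma\bigr).\label{e:beta}
\end{align}
Note that $e^Be^{B'}=e^{B+B'}$.

\section{Classification of GC vector spaces}\label{s:class}

\subsection{Summary}
We characterize the direct sums by two equations, and then give the $B$-field that brings any structure to this form.

\subsection{The two obstructions}
\begin{prop}\label{p:crit}
A GC structure $(A,\pi,\sigma)$ on $V$ is the direct sum of a symplectic and a complex structure if and only if $A\pi=0$ and $\sigma A=0$. The summands are then $\Ker A$ and $\Image A$, respectively.
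\end{prop}

\subsection{The classification theorem}
For any linear map $\pi:V^*\to V$ there is a linear map $\gamma:V\to V^*$ with $\pi\gamma\pi=\pi$. Indeed, send each vector of a basis of $\Image\pi$ to one of its preimages, and extend linearly to $V$ in any way. This is the only choice made in the proof.

\begin{thm}\label{t:main}
Let $\cJ=(A,\pi,\sigma)$ be a GC structure on $V$, and let $\pi\gamma\pi=\pi$. Put
\[
B_1=\tfrac12\bigl(\gamma A-(\gamma A)^*\bigr),\qquad
(A_1,\pi,\sigma_1)=e^{B_1}\cJ e^{-B_1},\qquad
B_2=\tfrac12\sigma_1A_1 .
\]
Then the transform of $\cJ$ by the $2$-form $B_1+B_2$ is the direct sum of a symplectic structure on $\Ker A_1$ and a complex structure on $\Image A_1$.
\end{thm}

Transforming back by $-(B_1+B_2)$ gives Theorem \ref{it:class}. We also recover the following known facts.

\begin{cor}\label{c:inv}
A GC vector space has even dimension. In every decomposition as in Theorem \ref{it:class}, one has $S=\Image\pi$, and the symplectic form is determined by $\omega(\pi f)=-f|_S$ for $f\in V^*$. The projection $C\to V/S$ identifies the complex structure with the map induced by $A$.
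\end{cor}

\begin{proof}
By \eqref{e:B}, we have $\pi=(-\omega^{-1})\oplus0$ and $A=(0\oplus I)-\pi B$ for some $B$, where $I$ is the complex structure on $C$. This gives the last two sentences. Both $S$ and $C$ have even dimension.
\end{proof}

\begin{rem}
The proof of Theorem \ref{t:main} is valid over any field of characteristic different from $2$, if a complex structure means an operator with square $-1$. It also applies to a smooth GC structure on a vector bundle when $\pi$ has constant rank. In that case a fibre metric provides smooth complements to $\Ker\pi$ and $\Image\pi$, and hence a smooth $\gamma$. Then $B_1$, $B_2$ and the projection $-A_1^2$ are smooth. For a tangent bundle, we do not assert that $B_1+B_2$ is closed.
\end{rem}

\section{Split subspaces and the graph condition}\label{s:split}

\subsection{Summary}
We recall the classes of subspaces studied in \cite{BB} and state the relations between them.

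\subsection{Definitions}
Let $\cJ=(A,\pi,\sigma)$ be a GC structure on $V$, with $+i$-eigenspace $E\subset(V\oplus V^*)_\bC$. For a subspace $W\subseteq V$, define
\[
r:W\oplus V^*\to W\oplus W^*,\quad r(w+f)=w+f|_W,\qquad
E_W=r\bigl(E\cap(W\oplus V^*)_\bC\bigr).
\]
The space $E_W$ is isotropic, because $E$ is isotropic and $r$ preserves the pairings. This construction is Courant's \cite{Cou}.

\begin{defin}[\cite{BB}]
\begin{enumerate}[(1)]
\item $W$ is a \emph{GC subspace} if $(W\oplus W^*)_\bC=E_W\oplus\overline{E}_W$. The \emph{induced structure} $\cJ_W$ acts as $i$ on $E_W$ and as $-i$ on $\overline{E}_W$.
\item $W$ is \emph{split} if it has a complement $N$ in $V$ such that $W\oplus\Ann(N)$ is $\cJ$-stable.
\item $W$ is \emph{generalized isotropic} if $\cJ W\subseteq W\oplus\Ann(W)$. It is \emph{generalized Lagrangian} if $W\oplus\Ann(W)$ is $\cJ$-stable.
\end{enumerate}
\end{defin}

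Given a GC structure $\cJ'=(A',\pi',\sigma')$ on a space $W$, the \emph{twisted product structure} on $W\oplus V$ is the direct sum of $(A',-\pi',-\sigma')$ and $\cJ$. When $W\subseteq V$, we say that $\cJ'$ \emph{satisfies the graph condition} if the graph of the inclusion is generalized isotropic for this structure.

\subsection{Relations between the notions of subspaces}
The parts of the next result are Theorems 1--4 of \cite{BB}.

\begin{thm}\label{t:sub}
Let $\cJ=(A,\pi,\sigma)$ be a GC structure on $V$.
\begin{enumerate}[(a)]
\item A split subspace $W$ is a GC subspace, and $\cJ_W$ satisfies the graph condition.
\item For a GC subspace $W$, the structure $\cJ_W$ satisfies the graph condition if and only if $AW\subseteq W$.
\item If $W$ is a GC subspace and some GC structure $\cJ'$ on $W$ satisfies the graph condition, then so does $\cJ_W$, and $\cJ'$ is a $\beta$-field transform of $\cJ_W$.
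\item Let $\cJ'$ be a GC structure on a space $W$, and let $\mu:W\to V$ be a linear isomorphism. If the graph of $\mu$ is generalized Lagrangian for the twisted product structure, then $\mu$ carries $\cJ'$ to $\cJ$.
\end{enumerate}
\end{thm}

\section{Examples and counterexamples}\label{s:examples}

\subsection{Summary}
We apply Theorem \ref{t:main} in the two extreme cases, and check that neither equation in Proposition \ref{p:crit} implies the other.

\subsection{The extreme cases}
\begin{example}
If $\pi$ is invertible, then $\gamma=\pi^{-1}$ and $B_1=\pi^{-1}A$. Hence $A_1=0$ and $B_2=0$, and the transformed structure is symplectic. If $\pi=0$, we may take $\gamma=0$. Then $B_1=0$ and $B_2=\frac12\sigma A$, and the transformed structure is $(A,0,0)$. These are the two computations from \cite{BB} mentioned in \S\ref{ss:results}.
\end{example}

\subsection{Independence of the obstructions}
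\begin{example}
Let $I$ be multiplication by $i$ on $V=\bC^2$, and let $\Omega=\operatorname{Re}(dz_1\wedge dz_2)$, so that $\Omega I=I^*\Omega$. By \eqref{e:rel}, both $(I,\Omega^{-1},0)$ and $(I,0,\Omega)$ are GC structures. The first has $\sigma A=0$ and $A\pi\ne0$, and the second has $A\pi=0$ and $\sigma A\neq0$. Both satisfy $A^3=-A$, so that identity alone does not make a structure a direct sum.
\end{example}

\section{Proofs}\label{s:proofs}

\subsection{Summary}
The classification theorem is proved in \S\ref{ss:proofsclass}, and the results on subspaces in \S\ref{ss:proofssplit}.

\subsection{Proofs for section \ref{s:class}}\label{ss:proofsclass}
Multiplying $A^2+\pi\sigma=-1$ on the left by $A$ shows that, for every GC structure,
\begin{equation}\label{e:cube}
A\pi=0\quad\Longrightarrow\quad A^3=-A .
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:crit}]
A direct sum has $A=0\oplus I$, $\pi=(-\omega^{-1})\oplus0$ and $\sigma=\omega\oplus0$, so both products vanish.

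Conversely, let $A\pi=0$ and $\sigma A=0$. By \eqref{e:cube}, $-A^2$ is a projection with kernel $S=\Ker A$ and image $C=\Image A$. So $V=S\oplus C$ and $A=0\oplus I$ for an endomorphism $I$ of $C$. Since $\pi$ is skew with image in $S$, we have $\pi=\pi_S\oplus0$. Since $\sigma$ is skew and vanishes on $C$, we have $\sigma=\omega\oplus0$. The equation $A^2+\pi\sigma=-1$ now reads $\pi_S\,\omega=-1$ on $S$ and $I^2=-1$ on $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1.} By \eqref{e:rel},
\[
\pi(\gamma A)\pi=\pi\gamma\pi A^*=\pi A^*=A\pi .
\]
Since $\pi$ and $A\pi$ are skew, transposing gives $\pi(\gamma A)^*\pi=-A\pi$. Hence $\pi B_1\pi=A\pi$, and by \eqref{e:B},
\[
A_1\pi=(A-\pi B_1)\pi=0 .
\]

\emph{Step 2.} Apply \eqref{e:rel} and \eqref{e:cube} to the GC structure $(A_1,\pi,\sigma_1)$. We find that $B_2=\frac12\sigma_1A_1$ is skew, that $A_1+A_1^3=0$, and that
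\[
\pi B_2=-\tfrac12(1+A_1^2)A_1=0,\qquad A_1^*B_2=B_2A_1=\tfrac12\sigma_1A_1^2 .
\]
So by \eqref{e:B}, the transform of $(A_1,\pi,\sigma_1)$ by $B_2$ is $(A_1,\pi,\sigma_2)$ with $\sigma_2=\sigma_1(1+A_1^2)$. Thus $\sigma_2A_1=0$ as well as $A_1\pi=0$, and Proposition \ref{p:crit} completes the proof.
\end{proof}

\subsection{Proofs for section \ref{s:split}}\label{ss:proofssplit}
We begin with two observations. The first comes from \cite[\S4]{BS}. Suppose that both $x$ and $\cJ x$ lie in $W\oplus V^*$, and put $x_\pm=\frac12(x\mp i\cJ x)$. Then $rx_+\in E_W$ and $rx_-\in\overline{E}_W$. Since $x=x_++x_-$ and $\cJ x=ix_+-ix_-$, we obtain
\begin{equation}\label{e:ind}
rx\in E_W+\overline{E}_W,\qquad\text{and}\qquad \cJ_W(rx)=r(\cJ x)\ \text{ if $W$ is a GC subspace.}
\end{equation}

For the second, let $\Gamma\subseteq W\oplus V$ be the graph of the inclusion, so that $\Ann(\Gamma)=\{(-f|_W,f):f\in V^*\}$. The twisted product structure sends $(w,w)$ to $(A'w,Aw)+(-\sigma'w,\sigma w)$. Hence $\cJ'$ satisfies the graph condition if and only if
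\begin{equation}\label{e:graph}
AW\subseteq W\qquad\text{and}\qquad \cJ'w=r(\cJ w)\ \text{ for all } w\in W .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:sub}]
(b) The condition $AW\subseteq W$ is necessary by \eqref{e:graph}. If it holds, then \eqref{e:ind} applies to every $x\in W$ and gives \eqref{e:graph} for $\cJ_W$.

(a) By hypothesis, \eqref{e:ind} applies to every $x\in W\oplus\Ann(N)$, and $r$ maps this space onto $W\oplus W^*$. So $E_W+\overline{E}_W$ is all of $(W\oplus W^*)_\bC$. The sum is direct, since a vector in both isotropic summands is orthogonal to the whole space. Finally, $\cJ W\subseteq W\oplus\Ann(N)$ gives $AW\subseteq W$, and (b) applies.

(c) By \eqref{e:graph} and (b), $\cJ_W$ satisfies the graph condition and agrees with $\cJ'$ on $W$. So we may write $\cJ_W=(A_W,\pi_W,\sigma_W)$ and $\cJ'=(A_W,\pi_W+\delta,\sigma_W)$ with $\delta$ skew. Comparing \eqref{e:rel} for the two structures gives $\delta\sigma_W=0$ and $A_W\delta=\delta A_W^*$. By transposition $\sigma_W\delta=0$, so \eqref{e:rel} also gives $A_W^2\delta=-\delta$. Therefore $\beta=\frac12A_W\delta$ is skew and satisfies
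\[
\beta\sigma_W=0,\qquad A_W\beta+\beta A_W^*=-\delta .
\]
By \eqref{e:beta}, $e^\beta\cJ_We^{-\beta}=\cJ'$.

(d) Identify $W$ with $V$ by $\mu$. Then \eqref{e:graph} gives $A'=A$ and $\sigma'=\sigma$. The twisted product structure sends $(-f,f)\in\Ann(\Gamma)$ to an element with vector part $(\pi'f,\pi f)$. This must lie in $\Gamma$, so $\pi'=\pi$.
\end{proof}

\end{document}
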